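# Exact dimension thresholds for robust max-tests, and the central limit theorem under log³d = o(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kock and Preinerstorfer showed that a test for a $d$-dimensional mean can tolerate heavy tails ($m>2$ moments) and adversarial contamination without losing power against the Gaussian max-test, provided $\log d=o(n^{(m-2)/(5m-2)})$. We determine exactly when this is possible, over all tests and all correlation matrices. The critical exponent is:

- $1-2/m$ for no loss of efficiency against the Šidák test;
- $\min\{1-2/m,1/3\}$ for no loss of power against that test;
- $(m-2)/(3m-2)$ against the max-test that knows the correlation matrix.

The first two ranges extend beyond the dimension at which every statistic fails to be uniformly asymptotically Gaussian. For the third, we prove that expected maxima of sums of independent vectors bounded by $b$ are within $Cb\log d$ of their Gaussian counterparts. This gives the central limit theorem over rectangles for bounded observations under $\log^3d=o(n)$, with no assumption on the correlations.

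## 1. The problem and the results

### 1.1 Setting

Fix $m>2$, $\alpha\in(0,1)$ and $K\ge1$. Let $d=d_n\to\infty$, $L=\log d$ and $0\le k=k_n<n$. Let $\mathcal P(K)$ be the set of laws on $\mathbb R^d$ whose coordinates have means $\mu_j$, standard deviations $\sigma_j\ge1$, and $\|X_j-\mu_j\|_m\le K$.

An adversary inspects an i.i.d. sample $X_1,\dots,X_n$ from $P\in\mathcal P(K)$ and replaces at most $k$ observations, possibly at random. From the result $\tilde X_1,\dots,\tilde X_n$ we test $\mu=0$. Up to scaling, this is the model of [KP].

Let $R$ be the correlation matrix of $P$, let $Z\sim N(0,R)$, and put $\theta_j=\sqrt n\,\mu_j/\sigma_j$. Let $c(R)$ be the $(1-\alpha)$-quantile of $\|Z\|_\infty$, and let $c=c(I_d)$ be the Šidák critical value. For $0<\rho\le1$ define the benchmarks
$$
\mathcal G_\rho(P)=\mathbb P(\|Z+\rho\theta\|_\infty>c),\qquad 
\mathcal G^*_\rho(P)=\mathbb P(\|Z+\rho\theta\|_\infty>c(R)).
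$$
These are the powers of max-tests based on $\rho^2n$ clean Gaussian observations. The *loss* against a benchmark $\mathcal G$ is
$$
\ell_n(\mathcal G,K)=\inf_\psi\ \sup_{P\in\mathcal P(K),\ \text{adversary}}\{\mathcal G(P)-\mathbb E\psi\}\in[0,1-\alpha].
$$
The infimum is over all possibly randomized tests that have level $\alpha$ under every null law and every adversary. Robustness is *free* if $\ell_n\to0$. For $\mathcal G_1$, this is the weak domination criterion of [KP, §4.2].

### 1.2 Previous results

**Robust tests.** Kock and Preinerstorfer [KP] attain $\mathcal G_1$ when
$$
\sqrt{nL}\,(k/n)^{1-1/m}\to0\quad\text{and}\quad L=o(n^{(m-2)/(5m-2)}).
$$
They attain $\mathcal G_1^*$ under an additional decay condition on $R$. In this range of $d$, following Resende [Re], they show that the contamination condition is necessary.

**The barrier to Gaussian approximation.** Kock [K] proved that no statistic admits a uniform Gaussian approximation over rectangles unless $L=o(n^{(m-2)/(3m-2)})$. He proved sufficiency for $m\le4$, and sufficiency up to a power of $\log n$ for $m>4$.

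**Self-normalized sums without contamination.** Su and Zhao [SZ] reach $L=o(n^{1/3})$ for $m\ge3$ when correlations are bounded away from one; see also [CC]. For arbitrary $R$, a union bound and [JSW] control size when $L=o(n^{\min\{1-2/m,1/3\}})$, but give no uniform power guarantee.

**Bounded observations.** The range $L=o(n^{1/3})$ for the central limit theorem was conjectured in [CCK17]. It is known for nondegenerate covariances [AL]. For arbitrary covariances, the rate was recently improved in [GZ, LM, CCKK]. The best bound, due to Chernozhukov, Chetverikov, Kato and Koike [CCKK], is of order $(L^3\log n/n)^{1/2}$.

### 1.3 New results

Put
$$
\Delta(s)=\sqrt{nL}\,\Big(\frac{k+s}{n}\Big)^{1-1/m}.
$$

**Theorem 1.** *Consider any row of the table, with $\rho$ fixed.*

| | Benchmark $\mathcal G$ | $r_n$ | Meaning of $r_n\to0$ when $k=0$ |
|---|---|---|---|
| (a) | $\mathcal G_\rho$, $0<\rho<1$ | $\Delta(1)$ | $L=o(n^{1-2/m})$ |
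| (b) | $\mathcal G_1$ | $\Delta(1)+\sqrt{L^3/n}$ | $L=o(n^{\min\{1-2/m,\,1/3\}})$ |
| (c) | $\mathcal G^*_\rho$, $0<\rho\le1$ | $\Delta(L)$ | $L=o(n^{(m-2)/(3m-2)})$ |

1. *If $r_n\to0$, then $\ell_n(\mathcal G,K)\to0$ for every $K$.*
2. *If $r_n\to\infty$, then $\ell_n(\mathcal G,K)\to1-\alpha$ for every $K>\|N(0,1)\|_m$.*
3. *If $\limsup r_n>0$, then $\lim_{K\to\infty}\limsup_n\ell_n(\mathcal G,K)=1-\alpha$.*

*In particular, robustness is free for every $K$ if and only if $r_n\to0$.*

For $m=6$, the three exponents are $2/3$, $1/3$ and $1/4$, against $1/7$ in [KP]. Row (a) says that efficiency relative to the Šidák test jumps from full to zero. Below the threshold, an arbitrarily small fraction of extra data pays for robustness. Above it, no constant multiple of the data does.

The tests are explicit. They use $k$ and one tuning constant, but not $m$ or $K$. Row (c) rests on the following theorem.

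**Theorem 2.** *Let $\xi_1,\dots,\xi_n$ be independent centered vectors in $\mathbb R^d$ with $\|\xi_i\|_\infty\le b$. Let $S=\sum_i\xi_i$, and let $G$ be centered Gaussian with the same covariance. For an absolute constant $C$ and every $w\in\mathbb R^d$,*
$$
\big|\mathbb E\max_j(w_j+S_j)-\mathbb E\max_j(w_j+G_j)\big|\le Cb\log d. \tag{1}
$$
*If every $S_j$ has variance at least $\sigma^2>0$, then*
$$
\sup_{\text{rectangles }A}|\mathbb P(S\in A)-\mathbb P(G\in A)|\le C\big(b\log^{3/2}(2d)/\sigma\big)^{1/2}. \tag{2}
$$

Bound (1) is sharp: take $S_t=\sum_ie_it_i$ for $t\in\{\pm1\}^n$, with independent random signs $e_i$. For $b\asymp n^{-1/2}$, bound (2) proves the central limit theorem in the full range $L=o(n^{1/3})$. It does not prove the finer conjecture in [CCKK] that the rectangle error is linear in $b$.

**Theorem 3.** *If $\Delta(L)\to0$, the winsorized mean $\hat\mu$ of Section 3 satisfies, uniformly over $\mathcal P(K)$ and all adversaries,*
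$$
\sup_{\text{rectangles }A}\big|\mathbb P(\sqrt n(\hat\mu-\mu)\in A)-\mathbb P(N(0,\operatorname{Cov}X)\in A)\big|\to0 .
$$

This closes the logarithmic gap in [K] for $m>4$.

### 1.4 Conventions and standard facts

Upper bounds are proved along an arbitrary sequence of laws and adversaries, which gives uniformity. A test of size $\alpha+\varepsilon$ can be multiplied by $\alpha/(\alpha+\varepsilon)$. So for part 1 of Theorem 1, it suffices to make the limiting excess size and power deficit arbitrarily small.

A signed index $l=(j,\pm)$ refers to $X_l=\pm X_j$, $Z_l=\pm Z_j$ and $\theta_l=\pm\theta_j$. We use four classical results.

- **Nazarov** (see [CCK17]). If a Gaussian vector in $\mathbb R^D$ has any mean and variances at least $\sigma^2$, its maximum lies in a given interval of length $h$ with probability at most $Ch\sqrt{\log(2D)}/\sigma$.
- **Šidák.** $c(R)\le c$.
- **Anderson.** $\mathcal G_\rho$ and $\mathcal G_\rho^*$ are nondecreasing in $\rho$.
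- **Prékopa.** Marginals of log-concave functions are log-concave.

Let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail. Put $a=-\log(1-\alpha)$ and $\bar p=\bar\Phi(c)$. Then $2d\bar p\le a$, $2d\bar p\to a$, $c^2\sim2L$ and $\bar p\sim\phi(c)/c$. For all real $x$,
$$
\bar\Phi(c-x)\le e^{cx}\phi(c)/c. \tag{3}
$$
This follows by integrating $\phi(y-x)\le\phi(c)e^{cx-c(y-c)}$ over $y>c$.

## 2. Proof of Theorem 2

We replace the summands one at a time, adding a small correction that depends on the past. The correction outweighs the error of each replacement. Its total size is $O(\log d)$ by an exponential supermartingale bound.

Scale so that $b=1$. Let $\beta\le1/4$ be an absolute constant chosen below, and set $F(x)=\beta^{-1}\log\sum_je^{\beta x_j}$. Consider any function $f(x)=\mathbb EF(x+G')$ with $G'$ centered Gaussian. Its gradient $p(x)$ is a positive probability vector. Each $\partial_jF=e^{\beta x_j-\beta F}$ is log-concave, so each $p_j$ is log-concave by Prékopa's theorem.

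Fix $x$ and write $p=p(x)$ and $H=\nabla^2f(x)$. Define
$$
s_j(y)=(Hy)_j/p_j=\partial_y\log p_j(x),\qquad \|y\|_p^2=\sum_jp_jy_j^2 .
$$
Differentiating $F$ gives $0\preceq H\preceq\beta\operatorname{diag}(p)$, and
$$
\sum_jp_js_j(y)=0,\qquad |s_j(y)|\le2\beta\|y\|_\infty,\qquad \|s(y)\|_p\le\beta\|y\|_p .
$$

**Lemma 4.** *There are absolute constants $\beta,\kappa$ with the following property. Let $\xi$ be centered with $\|\xi\|_\infty\le1$, and let $g$ be centered Gaussian with the same covariance. Put $v_j=\mathbb Es_j(\xi)^2$ and $z_j=\kappa(s_j(\xi)-v_j/4)$. Then*
$$
\mathbb Ef(x+\xi-z)\le\mathbb Ef(x+g)\le\mathbb Ef(x+\xi+z).
$$

*Proof.* Put $I=\sum_jp_jv_j$.

*Step 1: bounded increments.* Let $\|y\|_\infty\le2$ and $0\le t\le1$. The numbers $e_j(t)=p_j(x+ty)-p_j(1+ts_j(y))$ sum to zero. Log-concavity gives $p_j(x+ty)\le p_je^{ts_j(y)}$, so $e_j(t)\le t^2p_js_j(y)^2$. Hence $\sum_j|e_j(t)|\le2t^2\|s(y)\|_p^2$. Integrating $\sum_jy_je_j(t)$ over $t$ gives
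$$
\big|f(x+y)-f(x)-p\cdot y-\tfrac12y^\top Hy\big|\le2\|s(y)\|_p^2. \tag{4}
$$

*Step 2: Gaussian increments.* We claim that, with $C_0$ independent of $\beta\le1/4$,
$$
\big|\mathbb Ef(x+g)-f(x)-\tfrac12\mathbb E\xi^\top H\xi\big|\le C_0I. \tag{5}
$$
Let $f^t=\mathbb Ef(\cdot+\sqrt t\,g)$, with gradient $p^t$ and Hessian $H^t$ at $x$. Fix $\|y\|_\infty\le1$, and write $s_j=s_j(y)$ and $J=\|s\|_p^2+I$. Define $u_j$ by
$$
p_j^t(x+ry)=p_j\exp\{rs_j+tv_j/2-u_j(r)\}.
$$
Log-concavity of $p_j$, together with $s_j(g)\sim N(0,v_j)$, gives $u_j\ge0$. Log-concavity of $p^t_j$ makes $u_j$ convex. Also $|u_j'|\le4\beta\le1$.

Since $\sum_jp_j^t=1$, for $|r|\le1$ we have
$$
\sum_jp_je^{rs_j+tv_j/2}(1-e^{-u_j(r)})=\sum_jp_je^{rs_j+tv_j/2}-1\le CJ.
$$
Thus $\sum_jp_j\min\{1,u_j(r)\}\le CJ$. Convexity and nonnegativity give $|u_j'(0)|\le\max\{u_j(1),u_j(-1)\}$. Therefore $\sum_jp_j|u_j'(0)|\le CJ$. Now
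$$
(H^ty)_j=p_je^{tv_j/2-u_j(0)}(s_j-u_j'(0)),\qquad (Hy)_j=p_js_j,
$$
so $\|H^ty-Hy\|_1\le CJ$. Take $y=\xi$ and integrate $\frac{d}{dt}f^t(x)=\frac12\mathbb E\xi^\top H^t\xi$ over $[0,1]$. This proves (5).

*Step 3: the correction.* Choose $\kappa=2(C_0+6)$ and $\beta=\kappa^{-2}$. Then $\|z\|_\infty\le3\kappa\beta\le1$, and
$$
\mathbb E\,p\cdot z=-\kappa I/4,\qquad \mathbb E\,z^\top H\xi=\kappa I,\qquad \mathbb E\|z\|_p^2\le2\kappa^2I .
$$
It follows that $\frac12\mathbb Ez^\top Hz\le I$ and $2\mathbb E\|s(\xi\pm z)\|_p^2\le5I$. By (4) and (5),
$$
\big|\mathbb Ef(x+\xi\pm z)-\mathbb Ef(x+g)\mp\tfrac34\kappa I\big|\le(C_0+6)I=\tfrac12\kappa I. \qquad\square
$$

*Proof of (1).* Write $G=\sum_ig_i$ with independent $g_i\sim N(0,\operatorname{Cov}\xi_i)$. Let $f_i=\mathbb EF(\cdot+g_{i+1}+\dots+g_n)$. For each choice of sign, define
$$
x_0^\pm=w,\qquad x_i^\pm=x_{i-1}^\pm+\xi_i\pm z_i^\pm,
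$$
where $z_i^\pm$ is the correction of Lemma 4 for $f_i$, $x_{i-1}^\pm$ and $\xi_i$. Applying the lemma conditionally at each step gives
$$
\mathbb EF\Big(w+S-\sum_iz_i^-\Big)\le\mathbb EF(w+G)\le\mathbb EF\Big(w+S+\sum_iz_i^+\Big).
$$
Conditionally on the past,
$$
\mathbb Ee^{z_{ij}^\pm/(4\kappa)}\le(1+v_j/16)e^{-v_j/16}\le1.
$$
Hence $\mathbb E\max_j\sum_iz_{ij}^\pm\le4\kappa\log d$. Since $F(x+y)\le F(x)+\max_jy_j$, we obtain
$$
|\mathbb EF(w+S)-\mathbb EF(w+G)|\le4\kappa\log d.
$$
Finally, $0\le F(x)-\max_jx_j\le\beta^{-1}\log d$. ∎

*Proof of (2).* A closed rectangle has the form $\{M\le0\}$, where $M(x)=\max_l(x_l+w_l)$ over at most $2d$ signed indices. Append a zero coordinate and apply (1). For every $t$,
$$
|\mathbb E(M(S)-t)_+-\mathbb E(M(G)-t)_+|\le\epsilon:=Cb\log(2d+1).
$$
Taking differences at $t=-h,0,h$ gives
$$
\mathbb P(M(G)>h)-2\epsilon/h\le\mathbb P(M(S)>0)\le\mathbb P(M(G)>-h)+2\epsilon/h .
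$$
Apply Nazarov's inequality and optimize over $h$. ∎

## 3. Theorem 3 and the upper bound in row (c)

In this section constants may depend on $K$ and $m$. Let $q=2k+\lceil4L\rceil$. In each coordinate, clip the observed values at their $q$-th smallest and $q$-th largest values, as in [KP]. Call the results $\hat X_{ij}$. Let $\hat\mu_j$ and $\hat\sigma_j^2$ be their empirical mean and variance, and put $V_{ij}=(\hat X_{ij}-\hat\mu_j)/\hat\sigma_j$.

**Reduction to bounded sums.** Assume for now only that $\delta=q/n\to0$. Set
$$
\gamma=\delta^{1/2-1/m},\qquad B=K(2e^2/\delta)^{1/m},\qquad Y_{ij}=(X_{ij}-\mu_j)/\sigma_j .
$$
Let $\bar Y_{ij}$ be $Y_{ij}$ clipped to $[-B,B]$, and put $\xi_{ij}=\bar Y_{ij}-\mathbb E\bar Y_{ij}$. The moment bound gives $|\mathbb E\bar Y_{ij}|\le C\delta^{1-1/m}$ and $\|Y_{ij}-\xi_{ij}\|_2\le C\gamma$.

By Chernoff's bound, with probability at least $1-de^{-q/2}\ge1-1/d$, every coordinate has fewer than $q/2$ indices with $|Y_{ij}|>B$. On this event, all standardized clipping points lie in $[-B,B]$. So $(\hat X_{ij}-\mu_j)/\sigma_j$ lies in $[-B,B]$ and equals $\bar Y_{ij}$ for all but $3q$ indices $i$. Hence
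$$
\max_j\Big|\frac{\sqrt n(\hat\mu_j-\mu_j)}{\sigma_j}-\frac1{\sqrt n}\sum_i\xi_{ij}\Big|\le C\sqrt n\,\delta^{1-1/m}. \tag{6}
$$
By Bernstein's inequality, the first two empirical moments of every $\xi_{\cdot j}$ are within $C\gamma$ of their expectations, with probability tending to one. Together with the preceding bounds, this gives, with probability tending to one,
$$
\max_j|\hat\sigma_j/\sigma_j-1|\le C\gamma,\qquad \max_j\frac1n\sum_i(V_{ij}-\xi_{ij})^2\le C\gamma^2. \tag{7}
$$

**Gaussian approximation.** Now suppose $\Delta(L)\to0$. Since $\delta\ge L/n$, the quantities $\sqrt{nL}\,\delta^{1-1/m}$, $L\gamma$ and $BL^{3/2}/\sqrt n$ all tend to zero.

Theorem 2 therefore applies to $n^{-1/2}\sum_i\xi_i$. Use a Gaussian vector with the covariance of $(Y_1,\xi_1)$ to couple the Gaussian counterpart of this sum with $Z$. Their sup-distance is $O_P(\gamma\sqrt L)=o_P(L^{-1/2})$. By Nazarov's inequality, perturbations of size $o_P(L^{-1/2})$ do not affect rectangle probabilities in the limit. With (6), this proves Theorem 3.

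Let $T=\max_j\sqrt n|\hat\mu_j|/\hat\sigma_j$. For deterministic $t_n=O(\sqrt L)$, studentization moves the threshold by $O(\gamma\sqrt L)$, by (7). Hence, whatever $\theta$ is,
$$
\mathbb P(T>t_n)-\mathbb P(\|Z+\theta\|_\infty>t_n)\to0. \tag{8}
$$

**The critical value.** Let $\hat Q$ be the conditional distribution function of $\|n^{-1/2}\sum_ie_iV_i\|_\infty$, with independent random signs $e_i$. Let $Q$ be the distribution function of $\|Z\|_\infty$.

Following Hoeffding [H], take a second independent set of signs $e_i'$. The vectors $(e_i\xi_i,e_i'\xi_i)$ have block-diagonal covariance, and Theorem 2 applies to their normalized sum. By (7), replacing $\xi_i$ with $V_i$ changes this sum by $O_P(\gamma\sqrt L)$. Therefore $\mathbb E\hat Q(t_n)^r-Q(t_n)^r\to0$ for $r=1,2$. So $\hat Q(t_n)-Q(t_n)\to0$ in probability.

Fix a small $\varepsilon>0$ and reject when $T>\hat Q^{-1}(1-\alpha-\varepsilon)$. With probability tending to one, this critical value lies between $Q^{-1}(1-\alpha-2\varepsilon)$ and $c(R)$. By (8), the size is at most $\alpha+2\varepsilon+o(1)$ and the power is at least $\mathcal G^*_1-o(1)\ge\mathcal G^*_\rho-o(1)$. ∎

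## 4. The upper bound in row (b)

In Sections 4 and 5, $C$ depends only on $\alpha$, except in the proof of Lemma 6. Terms $o(1)$ may also depend on $K$, $m$ and the tuning constant.

**The test.** In coordinate $j$, delete the $k$ observed values of largest absolute value. Let $T_j$ be the sum of the remaining values divided by the square root of their sum of squares, with $0/0=0$. Fix $M\ge3$, put $\beta=Mc$, and reject if
$$
\sum_{j=1}^de^{\beta(|T_j|-c)}\ge1. \tag{9}
$$
This soft maximum dominates the maximum, and it remains close to its Gaussian counterpart when the maximum does not.

**Proposition 5.** *If $\Delta(1)\to0$ and $L^3/n\to0$, the test (9) has size at most $\alpha+C/M+o(1)$ and power at least $\mathcal G_1-C/\sqrt M-o(1)$.*

We need a smooth comparison in the style of [Ch, CCK13]. Write $\Psi(x)=\log\sum_le^{x_l}$.

**Lemma 6.** *Let $\zeta_1,\dots,\zeta_n$ be i.i.d. vectors of any dimension, with coordinates bounded uniformly in $n$ and $n\max_l\mathbb E|\zeta_{1l}|^3\to0$. Let $G$ be Gaussian, with mean and covariance entrywise within $o(1)$ of those of $\sum_i\zeta_i$. Then $\mathbb Eh(\Psi(\sum_i\zeta_i))-\mathbb Eh(\Psi(G))\to0$, uniformly over $h$ whose first three derivatives obey a fixed bound.*

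*Proof.* Let $f=h\circ\Psi$. Each partial derivative of order at most three is bounded by a constant times a sum of products of the weights $e^{x_l-\Psi(x)}$. These bounds have bounded sum over all indices. They change by a bounded factor when $x$ moves a bounded sup-distance.

Since $f$ is Lipschitz in the sup norm, we may assume both means equal $\nu$. With bars denoting centering, let $W_t=\nu+\sqrt t\sum_i\bar\zeta_i+\sqrt{1-t}\,\bar G$. Gaussian integration by parts gives
$$
\frac d{dt}\mathbb Ef(W_t)=\frac1{2\sqrt t}\sum_i\mathbb E\,\bar\zeta_i\cdot\nabla f(W_t)-\frac12\mathbb E\langle\operatorname{Cov}G,\nabla^2f(W_t)\rangle .
$$
Expand the $i$-th term about $W_t-\sqrt t\,\bar\zeta_i$, which is independent of $\zeta_i$. Then move the resulting Hessian back to $W_t$. Bound both remainders using the weights at the independent point. The first sum becomes
$$
\tfrac12\mathbb E\langle n\operatorname{Cov}\zeta_1,\nabla^2f(W_t)\rangle+O\big(n\max_l\mathbb E|\zeta_{1l}|^3\big).
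$$
So the derivative is $o(1)$, uniformly in $t$. ∎

*Proof of Proposition 5.*

*Step 1: after trimming, the adversary can only shrink values.* Fix a coordinate with clean values $x_i$, in any scale. Let $O$ be a set of $k$ indices containing the corrupted ones, and let $O'$ be the set of deleted indices. Put $y_i=0$ on $O$ and $y_i=x_i$ outside $O\cup O'$. Assign the observed values on $O\setminus O'$ bijectively to the indices in $O'\setminus O$. Retained values are no larger in absolute value than deleted ones. Hence
$$
T=\frac{\sum y_i}{(\sum y_i^2)^{1/2}},\qquad |y_i|\le|x_i|,\qquad \#\{i:y_i\ne x_i\}\le2k. \tag{10}
$$

*Step 2: large signals.* Suppose $\theta_l>\beta$ for some $l$. Scale this coordinate so that $\mathbb Ex_i^2=1$. Then $\|x_i\|_m\le K+1$ and $\sqrt n\,\mathbb Ex_i\ge\beta/\sqrt2$. By (10) and Hölder's inequality,
$$
\sum y_i\ge\sum x_i-O_P(k^{1-1/m}n^{1/m})\ge\sqrt n\,(\beta/\sqrt2-O_P(1)).
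$$
Also $\sum y_i^2\le Mn$ with probability at least $1-1/M$. So the test rejects with probability at least $1-1/M-o(1)$. From now on, assume $\|\theta\|_\infty\le\beta$.

*Step 3: linearization.* Put
$$
x_{ij}=\frac{\beta X_{ij}}{\sigma_j\sqrt n},\qquad \lambda=\frac\beta{\sqrt n}\Big(\frac n{k+1}\Big)^{1/m},
$$
$$
u_{ij}=x_{ij}1\{|x_{ij}|\le1\},\qquad t_{ij}=\min\{|x_{ij}|,1\}1\{|x_{ij}|>\lambda\}.
$$
Note that $(k+1)\lambda\to0$. Define
$$
A_j=\sum_iu_{ij},\quad V_j=\sum_iu_{ij}^2-\beta^2,\quad N_j=2k\lambda+\sum_it_{ij},\quad D_j=|V_j|+3MN_j .
$$
We claim, deterministically, that
$$
\beta\min\{|T_j|,c\}\le\max\{|A_j|+D_j,\ \beta c/2\}, \tag{11}
$$
$$
\beta|T_j|\ge\min\{|A_j|,\beta^2\}-D_j\quad\text{if }D_j<3M. \tag{12}
$$
Drop $j$. Let $A'$ and $Q$ be the sums of $y_i$ and $y_i^2$ over the indices with $|x_i|\le1$. By (10), $|A'-A|\le2N$ and $|Q-\beta^2|\le|V|+N$. There are at most $N$ other indices, so Cauchy–Schwarz gives $T^2\le A'^2/Q+N$.

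Suppose $t=\min\{|T|,c\}\ge c/2$. Then $s=\sqrt{(t^2-N)_+}$ satisfies $t-2N/c\le s\le\beta$. Hence
$$
|A'|\ge s\sqrt Q\ge s\beta-|Q-\beta^2|\ge\beta t-2MN-|Q-\beta^2|,
$$
which proves (11).

If $D<3M$, then $N<1$, so $T=A'/\sqrt Q$. Since $\sqrt Q\le\beta(1+|Q-\beta^2|/\beta^2)$, inequality (12) follows.

*Step 4: comparison.* We have $n\mathbb E|x_{1j}|^m\le(2K)^m(k+1)\lambda^m$. Consequently, uniformly in $j$,
$$
n\mathbb E\big[|x_{1j}|+x_{1j}^2;\ |x_{1j}|>\lambda\big]\to0,\qquad n\mathbb E|u_{1j}|^3\le n\mathbb E|x_{1j}|^{m\wedge3}\to0 .
$$
For $m>3$ the last limit uses $\beta^3/\sqrt n\to0$.

The $4d$ variables $\pm A_j\pm V_j+3MN_j$ are sums of bounded i.i.d. vectors. By these limits and Hölder's inequality, their means and covariances are within $o(1)$ of those of $\pm\beta(Z_j+\theta_j)$, each listed twice. The third-moment condition of Lemma 6 also holds. Define
$$
\Psi_0=\log\sum_j2\cosh A_j,\qquad \Psi_1=\log\sum_j4\cosh(A_j)\cosh(V_j)e^{3MN_j},
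$$
$$
\Psi_Z=\log\sum_j2\cosh\big(\beta(Z_j+\theta_j)\big).
$$
Lemma 6 compares $\Psi_0$ with $\Psi_Z$, and $\Psi_1$ with $\Psi_Z+\log2$.

*Step 5: size.* Let $\theta=0$. The event (9) is unchanged if $|T_j|$ is replaced by $\min\{|T_j|,c\}$. Since $de^{-\beta c/2}\to0$, (11) shows that rejection implies $\Psi_1\ge\beta c-1$. Thus the size is at most $\mathbb P(\Psi_Z\ge\beta c-3)+o(1)$. By the inequalities of Šidák and Markov, this probability is at most
$$
\alpha+2de^3\,\mathbb E\big[e^{\beta(Z_1-c)};Z_1\le c\big]\le\alpha+\frac{2de^3\phi(c)}{\beta-c}\le\alpha+\frac CM .
$$

*Step 6: power.* Lemma 6 with $h(x)=x$ gives $\mathbb E(\Psi_1-\Psi_0)\to\log2$. Since $\Psi_1\ge\Psi_0$, eventually $\Psi_1-\Psi_0\le\sqrt M$ with probability at least $1-M^{-1/2}$.

Give coordinate $j$ weight proportional to $\cosh A_j$. The weighted mean of $e^{D_j}$ is at most $e^{\Psi_1-\Psi_0}$. On the preceding event, coordinates with $D_j\le\sqrt M+1$ therefore carry at least half the weight. If also $\Psi_0\ge\beta c+\sqrt M+3$, then (12) implies (9). Finally, Lemma 6 and Nazarov's inequality give
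$$
\mathbb P(\Psi_0\ge\beta c+\sqrt M+3)\ge\mathbb P\Big(\|Z+\theta\|_\infty>c+\frac{\sqrt M+4}{Mc}\Big)-o(1)\ge\mathcal G_1-\frac C{\sqrt M}-o(1). \qquad\square
$$

## 5. The upper bound in row (a)

Here $L$ may greatly exceed $n^{1/3}$, so even the marginal tails at level $c$ need not be Gaussian. We use products of the kind found in [Ca, WR], whose null expectation is controlled without normal approximation. The rejection is randomized, in the spirit of [RM].

**The test.** Fix a small $\varepsilon>0$. Let $\chi$ clip to $[-\tau,\tau]$, where $\tau=\varepsilon^3/(k+1)$. Draw an independent $U$, uniform on $[0,1]$. Round each $\hat\sigma_j$ of Section 3 up to the random grid $\{e^{\varepsilon(U+z)}:z\in\mathbb Z\}$, and call the result $\check\sigma_j$. (Random rounding is a standard stabilizing device; see [ILPS].) Put
$$
\hat u_j=\frac{(1-3\varepsilon)c}{\sqrt n\,\check\sigma_j},\qquad 
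\mathcal E=\frac1{2d}\sum_{j,\pm}\ \prod_{i=1}^n\big(1\pm\chi(\hat u_j\tilde X_{ij})\big),
$$
with $\hat u_j=0$ if $\hat\sigma_j=0$. Reject with probability $1-e^{-a\mathcal E}$.

**Proposition 7.** *If $\Delta(1)\to0$, this test has size at most $\alpha+C\varepsilon+o(1)$ and power at least $\mathcal G_{1-5\varepsilon}-C\varepsilon\log(1/\varepsilon)-o(1)$.*

Row (a) follows from Anderson's inequality on letting $\varepsilon\downarrow0$.

The proof uses two one-sided comparisons. The first extends Kahane's convexity inequality [Ka] to products of independent variables. A slight inflation of the covariance absorbs the entire non-Gaussian error.

**Lemma 8.** *Let $\zeta_i$ be i.i.d. centered vectors with covariance $\Xi$ and $\|\zeta_i\|_\infty\le3\varepsilon^3$. Let $w_l\ge0$ and $G\sim N(0,\Gamma)$. For $\varepsilon$ below an absolute constant,*
$$
\mathbb E\exp\Big(-\sum_lw_l\prod_{i=1}^n(1+\zeta_{il})\Big)\le\mathbb E\exp\Big(-\sum_lw_le^{G_l-\Gamma_{ll}/2}\Big)+2\varepsilon+3\|(1+\varepsilon)n\Xi-\Gamma\|_{\max}.
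$$

*Proof.* Let $f(x)=(1+\varepsilon x)^{-1/\varepsilon}$ for $x\ge0$. Then $0\le f(x)-e^{-x}\le2\varepsilon$ and $0\le x^2f''(x)\le6$. Multiplying $x$ by a number in $[1-3\varepsilon^3,1+3\varepsilon^3]$ changes $f''(x)$ by a factor of at most $\sqrt{1+\varepsilon}$ in either direction. Put
$$
v_l=w_l\prod_i(1+\sqrt t\,\zeta_{il})\,e^{\sqrt{1-t}\,G_l-(1-t)\Gamma_{ll}/2},\qquad W=\sum_lv_l .
$$
Let $v^i$ and $W^i$ omit the $i$-th factor. Gaussian integration by parts gives
$$
\frac d{dt}\mathbb Ef(W)=\frac1{2\sqrt t}\sum_i\mathbb E\big[f'(W^i+\sqrt t\,v^i\!\cdot\zeta_i)\,v^i\!\cdot\zeta_i\big]-\frac12\mathbb E\big[f''(W)v^\top\Gamma v\big].
$$
By centering and the mean value theorem, the $i$-th term is at most $\frac12\sqrt{1+\varepsilon}\,\mathbb E[f''(W^i)\,v^{i\top}\Xi v^i]$. The vector $v^i$ is the average of $v$ over $\zeta_i$. By Jensen's inequality and the stability of $f''$, the term is therefore at most $\frac12(1+\varepsilon)\mathbb E[f''(W)v^\top\Xi v]$.

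So the derivative is at most $\frac12\mathbb E[f''(W)v^\top((1+\varepsilon)n\Xi-\Gamma)v]$. Use $W^2f''(W)\le6$ and integrate over $t\in[0,1]$. ∎

The second comparison shows that the Gaussian version of $\mathcal E$ does as well as the maximum, for every correlation matrix.

**Lemma 9.** *Let $(Z_l)$ be at most $2d$ jointly Gaussian standard normal variables. Let $\vartheta_l\in\mathbb R$ and $\lambda_l=(1-\varepsilon_l)c$, where $\varepsilon\le\varepsilon_l\le5\varepsilon$. Put $W_l=\bar p\exp(c\vartheta_l+\lambda_lZ_l-\lambda_l^2/2)$. For small fixed $\varepsilon$, uniformly in all these choices,*
$$
\mathbb Ee^{-\sum_lW_l}\le\mathbb P(Z_l+\vartheta_l\le c\text{ for all }l)+C\varepsilon\log(1/\varepsilon)+o(1).
$$

*Proof.* Let $A=(1+\varepsilon)(2/\varepsilon)^{15\varepsilon}=1+O(\varepsilon\log(1/\varepsilon))$. Since $e^{-x}\le e^{-Ax}+A-1$, it suffices to bound $\mathbb E\prod_le^{-AW_l}$. We may assume this expectation is at least $\varepsilon$.

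Call $l$ *weak* if $\vartheta_l\le\frac34\varepsilon_lc$. Replace the weak factors, one at a time, by $1\{Z_l+\vartheta_l\le c\}$. We claim that for large $d$ no replacement decreases the expectation.

Let $H$ be the product of the other current factors. It is a log-concave function of $Z$ with values in $[0,1]$, and $\mathbb EH\ge\varepsilon$ by induction. By Prékopa's theorem, $g(x)=\mathbb E[H\mid Z_l=x]$ is log-concave. Also $g(x_0)\ge\varepsilon/2$ at some $x_0$ bounded in terms of $\varepsilon$. Hence
$$
g(x)\le g(y)e^{s(x-y)}\quad\text{for }c/2\le y\le x,\qquad s=3\log(2/\varepsilon)/c .
$$
Let $J=[\lambda_l-\sqrt c,\lambda_l+\sqrt c]$ and $g_*=\inf_Jg$. Since $l$ is weak, $J$ lies to the left of $c-\vartheta_l$. By (3),
$$
\mathbb E[H;Z_l>c-\vartheta_l]\le g_*e^{s(\sqrt c-\lambda_l)+s^2/2}\,\bar\Phi(c-\vartheta_l-s)\le(1+o(1))(2/\varepsilon)^{15\varepsilon}g_*\bar pe^{c\vartheta_l}.
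$$
When $Z_l\in J$, we have $\log W_l\le-(\varepsilon_l/4-\varepsilon_l^2/2)c^2+c^{3/2}\to-\infty$. Therefore
$$
\mathbb E[H(1-e^{-AW_l})]\ge(1-o(1))Ag_*\mathbb E[W_l;Z_l\in J]=(1-o(1))Ag_*\bar pe^{c\vartheta_l}.
$$
The last two displays prove the claim.

Finally, if $l$ is not weak and $Z_l+\vartheta_l>c$, then
$$
\log W_l\ge(c-\lambda_l)\vartheta_l-\tfrac12(c-\lambda_l)^2-O(\log c)\ge\varepsilon^2c^2/4-O(\log c).
$$
So the remaining product is uniformly $o(1)$ whenever such an exceedance occurs. ∎

*Proof of Proposition 7.*

*Scales and contamination.* The assumption implies $(k+L)/n\to0$. By (7), there is a deterministic $\gamma_n\to0$ such that $\Omega=\{\max_j|\log(\hat\sigma_j/\sigma_j)|\le\gamma_n\}$ has probability tending to one.

Call $j$ *stable* if $[\sigma_je^{-\gamma_n},\sigma_je^{\gamma_n}]$ contains no grid point. This depends only on $U$, and fails with probability at most $2\gamma_n/\varepsilon$. Given $U$, on $\Omega$ the number $\hat u_j$ has one possible value if $j$ is stable, and at most two otherwise. Each possible value $u_j$ satisfies
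$$
\lambda_j^0:=u_j\sigma_j\sqrt n\in[(1-4\varepsilon)c,(1-2\varepsilon)c].
$$
Contamination changes each product by a factor of at most $((1+\tau)/(1-\tau))^k\le1+\varepsilon$.

*Moments.* Fix such values $u_l$, and suppose $|\theta_l|\le2c$. Then $\|u_lX_l\|_m\le2Kc/\sqrt n$, so
$$
n\tau^{1-m}\mathbb E|u_lX_l|^m=O(\Delta(1)^m)\to0.
$$
Up to a constant, this bounds $n$ times the effect of clipping on first and mixed second moments. Thus $\xi_{il}=\chi(u_lX_{il})$ and $e_l=\mathbb E\xi_{il}$ satisfy, uniformly,
$$
ne_l=\lambda_l^0\theta_l+o(1),\qquad n\operatorname{Cov}(\xi_{il},\xi_{il'})=\lambda_l^0\lambda_{l'}^0\,\mathbb EZ_lZ_{l'}+o(1). \tag{13}
$$

*Size.* Under the null, each clean product with fixed $u_l$ has mean $1+o(1)$. Sum over the possible values of $\hat u_j$ and average over $U$. This gives $\mathbb E[\mathcal E;\Omega]\le1+\varepsilon+o(1)$. By Jensen's inequality, the size is at most $1-e^{-a(1+\varepsilon)}+o(1)$.

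*Power.* First suppose $\|\theta\|_\infty\le2c$. Condition on $U$ and keep only the stable indices. Put $\rho=1-5\varepsilon$ and
$$
\vartheta_l=\min\{\theta_l,\rho\theta_l\},\qquad \zeta_{il}=\frac{\xi_{il}-e_l}{1+e_l},\qquad \lambda_l=\frac{\sqrt{1+\varepsilon}\,\lambda_l^0}{1+e_l}.
$$
Since $e_l\to0$, (13) gives $n\log(1+e_l)\ge c\vartheta_l-o(1)$. Hence, on $\Omega$,
$$
a\mathcal E\ge(1-2\varepsilon)\sum_{l\text{ stable}}\bar pe^{c\vartheta_l}\prod_i(1+\zeta_{il}).
$$
The factor $1-2\varepsilon$ changes the exponential of minus this sum by at most $C\varepsilon$. Apply Lemma 8 with $G_l=\lambda_lZ_l$; its covariance error is $o(1)$ by (13). Then apply Lemma 9. The conditional acceptance probability is at most
$$
\mathbb P(Z_l+\vartheta_l\le c\text{ for all stable }l)+C\varepsilon\log(1/\varepsilon)+o(1). \tag{14}
$$
The maximizer of $Z_l+\vartheta_l$ is independent of $U$, so it is stable with probability $1-o(1)$. After averaging over $U$, we may therefore drop the word "stable". Replacing $\vartheta$ by $\rho\theta$ affects only indices with $\theta_l<0$, and costs at most
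$$
2d\sup_{t>0}5\varepsilon t\,\phi(c)e^{-\rho ct}\le C\varepsilon .
$$
This proves the power bound in this case.

If instead some $\theta_l>2c$, keep only that index. Subtract a constant from $X_l$ so that $\theta_l=2c$, which lowers the clean product. Then (14) applies with first term $\mathbb P(Z_l+2\rho c\le c)\to0$. ∎

## 6. Lower bounds

Fix $\eta\in(0,1/2)$. We construct a null model and a prior on alternatives such that, for large $n$:

- the laws of the observed samples are within $\eta$ in total variation;
- the prior mean of the benchmark is at least $1-\eta$.

If all the laws belong to $\mathcal P(K)$, then $\ell_n\ge1-\alpha-2\eta$.

Every coordinate will be a unit-variance normal variable plus an independent variable $Y_j$. Call $\max_j\|Y_j-\mathbb EY_j\|_m$ the *cost*. The laws belong to $\mathcal P(K)$ if the cost is at most $K-\|N(0,1)\|_m$. Parts 2 and 3 of Theorem 1 therefore follow once we achieve
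$$
\text{cost}\le C_\eta\max\{r_n^{-1},r_n^{-1/3}\}+o(1). \tag{15}
$$
Constants here may depend on $\alpha,m,\rho$. In each construction, $H$ is a large constant chosen last.

### 6.1 Rare jumps: cost at most $C_\eta/\Delta(1)$

Let $J=\lceil\eta^{-2}\rceil$, $G\sim N(0,I_d)$ and $h=H/(c\sqrt n\,p)$, with $p$ specified below.

If $k\ge J$, we adapt the construction of [Re, KP]. Take $p=k/(2n)$. Under the null, let $X_j=G_j-h(B-p)$, with one common $B\sim\text{Bernoulli}(p)$. The adversary undoes all jumps if there are at most $k$ of them. By Chebyshev's inequality this fails with probability at most $2/k\le\eta$. The alternative is the uncontaminated law $X_j=G_j+hp$.

If $k<J$, take $p=1/n$ and use no adversary. Divide the coordinates into $J$ nearly equal blocks. Under the null, use the preceding formula with an independent $B$ for each block. Under the alternative, one uniformly chosen block has $B\equiv0$. Even if all the $B$'s are revealed, the likelihood ratio is an average of $J$ independent mean-one variables with second moment $(1-1/n)^{-n}\le4$. So the total variation is at most $J^{-1/2}\le\eta$.

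In both cases, at least $\lfloor d/J\rfloor$ independent coordinates have $\theta_j=H/c$. Hence, for large $H$,
$$
\mathcal G^*_\rho\ge\mathcal G_\rho\ge1-\exp\{-ae^{\rho H}/(2J)\}-o(1)\ge1-\eta .
$$
Since $p\ge(k+1)/(4Jn)$, the cost is at most $2hp^{1/m}\le C_\eta/\Delta(1)$. This proves (15) for row (a).

### 6.2 A bound for sparse mixtures

The other two constructions use sparse mixtures, as in [DJ]. Let $\Lambda=dQ_1/dQ_0$, and let $\mathbb E_1$ denote expectation under $Q_1$. Then
$$
\operatorname{TV}^2\big(Q_0^{\otimes d},((1-\pi)Q_0+\pi Q_1)^{\otimes d}\big)\le d\pi^2+d\pi\,\mathbb E_1\min\{\pi\Lambda,1\}. \tag{16}
$$
This follows from subadditivity of squared Hellinger distance and the inequality $(\sqrt{1+x}-1)^2\le\min\{x^2,|x|\}$, applied with $x=\pi(\Lambda-1)$. For $Q_0=\text{Poisson}(\lambda)$ and $Q_1=\text{Poisson}(s\lambda)$, direct calculation gives
$$
\log\mathbb E_1\Lambda^{1/2}=\lambda\{s^{3/2}-1-\tfrac32(s-1)\}. \tag{17}
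$$

### 6.3 Skewness: row (b)

By Section 6.1, we may assume $r:=\sqrt{L^3/n}\ge r_n/2$. Put
$$
\vartheta=\frac{2c}3,\qquad v=\frac{\min\{L,n^{1/3}\}}{10},\qquad g=\sqrt{\vartheta^2-v},\qquad \tau=\frac Hv,
$$
$$
p=\frac{v(1-\tau)}{n\tau^2},\qquad h=\frac{\sqrt n\,\tau}{g(1-\tau)} .
$$
For large $n$ we have $\tau\le1/2$, $p\le1$ and $g\asymp c$.

Take independent coordinates $X_j=G_j-h(B_j-p)$. Under the null, $G_j\sim N(0,1)$ and $B_j\sim\text{Poisson}(p)$. Under the prior, each coordinate is independently *planted* with probability $\pi=Se^{-\vartheta^2}$. A planted coordinate has $G_j\sim N(g/\sqrt n,1)$ and $B_j\sim\text{Poisson}((1-\tau)p)$. Its standardized mean is
$$
\theta_j=\frac{g+v/g}{\sqrt{1+v/g^2}}=\vartheta .
$$
Since $d\asymp ce^{c^2/2}$, we have $d\pi\bar\Phi(c/3)\asymp S$. For a large constant $S$, the prior mean of $\mathcal G_1$ is thus at least $1-\eta$.

Reveal the Gaussian and Poisson samples separately, and let $\Lambda$ be the likelihood ratio for one coordinate. Write $\min\{z,1\}=z^{1/2}e^{-|\log z|/2}$. Under $Q_1$ tilted by $\Lambda^{1/2}$, the variable $\log\Lambda$ has an independent normal component of variance $g^2$. Its density is therefore at most $1/(g\sqrt{2\pi})$. It follows that
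$$
\mathbb E_1\min\{\pi\Lambda,1\}\le(2/g)\,\pi^{1/2}\,\mathbb E_1\Lambda^{1/2}.
$$
By (17) and Taylor's theorem,
$$
\log\mathbb E_1\Lambda^{1/2}\le\tfrac38\big(g^2+v\sqrt{1-\tau}\big)\le\tfrac38\vartheta^2-\tfrac3{16}H .
$$
Also $d\pi^2\to0$ and $d\pi^{3/2}\le C_S\,c\,e^{-3\vartheta^2/8}$. So (16) is at most $C_Se^{-3H/16}+o(1)$, which is below $\eta^2$ for large $H$.

The cost is at most $Ch\le C_\eta\max\{r^{-1},r^{-1/3}\}$. This proves (15) for row (b).

### 6.4 Clusters: row (c)

If $k\ge L$, then $\Delta(L)\le2\Delta(1)$, and Section 6.1 applies. So assume $k<L$. Choose a constant $s\ge4$ with $\rho(s-1)\ge16s^{3/4}$. Put
$$
p=\frac L{16s^{3/2}n},\qquad \nu=\frac HL,\qquad h=\frac\nu{\sqrt p},\qquad \pi=d^{-1+1/s}.
$$
Divide the coordinates into $\lceil d^{1/(2s)}\rceil$ nearly equal blocks, and let $b(j)$ be the block of $j$. Under the null, let
$$
X_j=G_{b(j)}+h(B_j-p),
$$
with independent standard normal $G_b$ and independent $B_j\sim\text{Poisson}(p)$. Under the prior, each coordinate is independently planted with probability $\pi$, and then has $B_j\sim\text{Poisson}(sp)$. By (16) and (17), the squared total variation is at most
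$$
d\pi^2+d\pi^{3/2}e^{L/16}\to0.
$$

With prior probability tending to one, every block contains a planted coordinate and at most $2d^{1/s}$ coordinates are planted. Fix such an alternative. All variances are $1+O(L^{-2})$, and planted coordinates have $\rho\theta_j\ge(4-o(1))H/\sqrt L$.

Write $\sigma_jZ_j=G'_{b(j)}+W_j$, with independent centered normal variables. Here $G'_b$ is standard. The standard deviation of $W_j$ is $\sqrt s\,\nu$ for planted coordinates and $\nu$ otherwise. A union bound within each of these two groups gives
$$
\max_j|W_j|\le(\sqrt2+o_P(1))H/\sqrt L.
$$
Both $\max_bG'_b$ and $\max_b|G'_b|$ equal $t_d+O_P(L^{-1/2})$ for a deterministic $t_d$, with bounds independent of $H$. Consequently,
$$
c(R)\le t_d+\frac{\sqrt2H+C}{\sqrt L},\qquad \|Z+\rho\theta\|_\infty\ge t_d+\frac{(4-\sqrt2)H-O_P(1)}{\sqrt L}.
$$
Since $4-\sqrt2>\sqrt2$, the prior mean of $\mathcal G_\rho^*$ is at least $1-\eta$ for large $H$.

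By Rosenthal's inequality, the cost is at most
$$
Ch(p^{1/m}+p^{1/2})\le C_\eta\big(L^{-1}(n/L)^{1/2-1/m}+L^{-1}\big)\le C_\eta/\Delta(L)+o(1).
$$
This proves (15) for row (c) and completes the proof of Theorem 1. ∎

## References

- [AL] P. M. Aronow and P. Lopatto. Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067.
- [Ca] O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* 48 (2012).
- [Ch] S. Chatterjee. A simple invariance theorem. Preprint (2005).
- [CC] V. Chernozhukov and D. Chetverikov. High-dimensional moderate deviations and Gaussian bootstrap over rectangles. arXiv:2612.11551.
- [CCK13] V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* 41 (2013).
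- [CCK17] V. Chernozhukov, D. Chetverikov and K. Kato. Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* 45 (2017).
- [CCKK] V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
- [DJ] D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* 32 (2004).
- [GZ] Z. Gao and W. Zhang. Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221.
- [H] W. Hoeffding. The large-sample power of tests based on permutations of observations. *Ann. Math. Statist.* 23 (1952).
- [ILPS] R. Impagliazzo, R. Lei, T. Pitassi and J. Sorrell. Reproducibility in learning. *STOC* (2022).
- [JSW] B.-Y. Jing, Q.-M. Shao and Q. Wang. Self-normalized Cramér-type large deviations for independent random variables. *Ann. Probab.* 31 (2003).
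- [Ka] J.-P. Kahane. Sur le chaos multiplicatif. *Ann. Sci. Math. Québec* 9 (1985).
- [K] A. B. Kock. Preprint (2026), Theorems 3.1 and 4.1, as reported in [SZ, §1.1] and [CC, §1.1].
- [KP] A. B. Kock and D. Preinerstorfer. Robustness for free: asymptotic size and power of max-tests in high dimensions. arXiv:2601.14013.
- [LM] M. E. Lopes and R. Masini. High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
- [RM] A. Ramdas and T. Manole. Randomized and exchangeable improvements of Markov's, Chebyshev's and Chernoff's inequalities. arXiv:2304.02611.
- [Re] L. Resende. Robust high-dimensional Gaussian and bootstrap approximations for trimmed sample means. Preprint (2024, revised 2026).
- [SZ] Z.-Y. Su and Y.-K. Zhao. Sharp high-dimensional self-normalized central limit theorems. arXiv:2611.31060.
- [WR] I. Waudby-Smith and A. Ramdas. Estimating means of bounded random variables by betting. *J. R. Stat. Soc. B* 86 (2024).
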